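\documentclass[11pt,a4paper]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ov}{\overline}

\title[Coabelian ideals via an eigenvector]{Coabelian ideals of type $FP_n$ in $\mathbb{N}$-graded Lie algebras via an eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kochloukova and Mart\'inez-P\'erez that the property $FP_n$ of a coabelian ideal in an $\N$-graded Lie algebra is detected in codimension one. All the commutative algebra of the original proof is replaced by the existence of one eigenvector. The codimension one ideals must be taken over the algebraic closure: we show that otherwise the statement fails over every field that is not algebraically closed. The applications to derived subalgebras and to right angled Artin Lie algebras are nevertheless proved over all fields.
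\end{abstract}

\maketitle

\section{Introduction}

This paper is about finiteness properties of ideals in an $\N$-graded Lie algebra $L=\oplus_{i\geq1}L_i$ over a field $K$. We write $L_{\geq2}=\oplus_{i\geq2}L_i$, fix an algebraic closure $\ov K$ of $K$ and put $\ov L=L\otimes_K\ov K$. Type $FP_n$ means that the trivial module over the enveloping algebra admits a projective resolution that is finitely generated up to dimension $n$, and $FP_\infty$ means $FP_n$ for all $n$. In the graded setting $FP_1$ is finite generation and $FP_2$ is finite presentability, see \cite{Weigel}.

Suppose that $L$ is of type $FP_n$, that $[L,L]=L_{\geq2}$ and that $M$ is a proper ideal containing $[L,L]$. The main theorem of Kochloukova and Mart\'inez-P\'erez \cite[Thm.~A]{K-M} asserts that $M$ is of type $FP_n$ exactly when all the codimension one subalgebras containing it are. One point in this statement needs correction. It is made over an arbitrary field, but the proof of \cite[Prop.~2.5]{K-M} replaces $K$ by $\ov K$ and then uses the hypothesis over $\ov K$, where there are more subalgebras to test. We prove the theorem in the following form.

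\medskip
\noindent{\bf Theorem A.} {\it Let $L$ be an $\N$-graded Lie algebra over any field and let $M\supseteq L_{\geq2}$ be a proper ideal of finite codimension. Then $M$ is of type $FP_n$ if and only if every codimension one subalgebra of $\ov L$ containing $\ov M$ is of type $FP_n$. In that case every subalgebra of $L$ containing $M$ is of type $FP_n$.}

\medskip
No finiteness property of $L$ is assumed, and $L$ need not be generated in degree one. For $n\geq1$ the hypotheses of \cite{K-M} force $M$ to have finite codimension, and the case $n=0$ is trivial. So Theorem A contains the statement of \cite{K-M} when $K=\ov K$, and its ``only if'' part for every $K$. What is left of that statement, namely the ``if'' part with subalgebras of $L$ alone when $K\neq\ov K$, is false for every such field and every $n\geq1$.

\medskip
\noindent{\bf Proposition B.} {\it If $K\neq\ov K$, there are an $\N$-graded Lie algebra $L$ of type $FP_\infty$ with $[L,L]=L_{\geq2}$ and an ideal $M\supseteq[L,L]$ of codimension two such that $M$ is not finitely generated, but every codimension one subalgebra of $L$ containing $M$ is of type $FP_\infty$.}

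\medskip
The proof in \cite{K-M} views $\Ho_i(M,K)$ as a finitely generated module over a polynomial ring in $\dim L/M$ variables. It uses Noetherianity, several computations with Tor along a chain of specializations, a cyclic graded quotient, localization and the Nullstellensatz. The related method of Dwyer and Fried \cite{D-F} for free abelian covers, see also \cite{P-S2}, likewise rests on supports of finitely generated modules.

We use none of these tools. By induction on the codimension, $M+Kz$ is of type $FP_n$ for every $z\in L_1\setminus M$, so every such $z$ acts on $\Ho_i(M,K)$ with finite dimensional cokernel. Now take just two elements $x,y$. In high degrees $x$ is bijective, and an eigenvalue $\lambda$ of $yx^{-1}$ would give an element $y-\lambda x$ with infinite dimensional cokernel. So the homology vanishes in high degrees.

Two standard homological facts are shared with \cite{K-M}, and we prove both. Lemma \ref{homology} is \cite[Cor.~2.3]{K-M}. Lemma \ref{wang} is the Wang sequence, due for Lie algebras to Dixmier \cite{Dixmier}, and it takes the place of \cite[Prop.~2.4]{K-M}. Blumer \cite[Section~2]{Blumer} has used this sequence degree by degree for ideals of Koszul Lie algebras. The family of ideals $M+K(y-\lambda x)$ appears in \cite[Prop.~3.3]{Koch}, where Noether normalization is used to pass from one finitely generated member to another. Our Lemma \ref{pencil} is an elementary form of the familiar fact that a non-zero coherent sheaf on the projective line has a point in its support. The simplification lies in seeing that nothing more is needed.

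The two applications of the theorem in \cite{K-M} are not harmed by Proposition B, although each now needs an argument to descend from $\ov K$ to $K$. The first is \cite[Cor.~C]{K-M}. As in that paper, we rely on the HNN construction of Wasserman \cite{Wasserman}.

\medskip
\noindent{\bf Corollary C.} {\it Over any field, if $L$ is a finitely presented $\N$-graded Lie algebra with $[L,L]=L_{\geq2}$, then $[L,L]$ is finitely generated or $L$ has a free subalgebra of rank two.}

\medskip
The second concerns the right angled Artin Lie algebra $L=L_\Gamma$ of a finite simple graph $\Gamma$. Its generators are the vertices, in degree one, and its relations say that adjacent vertices commute. For a non-zero linear map $\chi:L_1\to K$ put $I_\chi=\Ker(\chi)\oplus L_{\geq2}$, and let $\Gamma_\chi$ be the full subgraph on the vertices with $\chi(v)\neq0$. Cliques may be empty. For a clique $w\subseteq\Gamma\setminus\Gamma_\chi$ let $\lk_\chi(w)$ be the simplicial complex of the cliques $\tau\subseteq\Gamma_\chi$ such that $\tau\cup w$ is a clique. A complex is $m$-acyclic if its reduced homology over $K$ vanishes in dimensions at most $m$; thus $(-1)$-acyclic means non-empty. The next result combines \cite[Thm.~D, Cor.~3.4]{K-M}. Its counterpart for groups is in \cite{M-M-W}.

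\medskip
\noindent{\bf Theorem D.} {\it Over any field, the following are equivalent for a proper ideal $M$ of $L_\Gamma$ containing $[L_\Gamma,L_\Gamma]$:
\begin{itemize}
\item[i)] $M$ is of type $FP_n$;
\item[ii)] every $I_\chi$ containing $M$ is of type $FP_n$;
\item[iii)] $\lk_\chi(w)$ is $(n-1-|w|)$-acyclic whenever $M\subseteq I_\chi$ and $w\subseteq\Gamma\setminus\Gamma_\chi$ is a clique.
\end{itemize}}

\medskip
The whole proof of Theorem A is in Section \ref{main}. The later sections treat the other three statements.

\section{On the property $FP_n$ for coabelian ideals}\label{main}

Modules are right modules, and graded modules have the form $\oplus_{d\geq0}V_d$. They are not assumed to be finitely generated.

\begin{lemma}\label{homology}
An $\N$-graded Lie algebra $L$ is of type $FP_n$ if and only if $\dim\Ho_i(L,K)<\infty$ for $i\leq n$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Let $U_+$ be the augmentation ideal of $U(L)$. Given a graded $U(L)$-module $V$, lift a homogeneous basis of $V/VU_+$ to homogeneous elements of $V$. By induction on the degree they generate $V$. So the graded free module $P$ on these elements maps onto $V$, and the kernel lies in $PU_+$. Starting with $V=K$ and repeating with each kernel, we get a graded free resolution $\mathcal P$ of $K$ such that $\mathcal P\otimes_{U(L)}K$ has zero differential. Its $i$-th term therefore has rank $\dim\Ho_i(L,K)$.
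\end{proof}

Every subspace $M$ of $L$ containing $L_{\geq2}$ is a graded ideal, and $U(L/M)$ is a commutative polynomial ring generated in degree one.

\begin{lemma}\label{wang}
Let $L_{\geq2}\subseteq M\subseteq L$. Each $\Ho_i(M,K)$ is a graded $U(L/M)$-module, and for $z\in L_1\setminus M$ there is a long exact sequence
$$\cdots\to\Ho_i(M,K)\xrightarrow{\,z\,}\Ho_i(M,K)\to\Ho_i(M+Kz,K)\to\Ho_{i-1}(M,K)\xrightarrow{\,z\,}\cdots$$
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a graded free resolution of $K$ over $U(L)$. By the Poincar\'e--Birkhoff--Witt theorem it is also a free resolution over $U(M)$ and over $U(M+Kz)$. Hence $\mathcal C=\mathcal P\otimes_{U(M)}K$ computes $\Ho_*(M,K)$ and $\mathcal C/\mathcal Cz$ computes $\Ho_*(M+Kz,K)$. As $\mathcal C$ is a graded complex of free $U(L/M)$-modules, $z$ acts injectively on it. Take the homology of $0\to\mathcal C\xrightarrow{z}\mathcal C\to\mathcal C/\mathcal Cz\to0$.
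\end{proof}

\begin{lemma}\label{pencil}
Let $K$ be algebraically closed and let $V$ be a graded $K[x,y]$-module, with $x$ and $y$ of degree one. If $\dim V/Vz<\infty$ for every non-zero $z\in Kx+Ky$, then $\dim V<\infty$.
\end{lemma}

\begin{proof}
Since $\dim V/Vx<\infty$, each $V_d$ is finite dimensional by induction on $d$, and $x:V_d\to V_{d+1}$ is onto for large $d$. So $\dim V_d$ is eventually non-increasing, hence eventually constant, and there is $e$ such that $x:V_d\to V_{d+1}$ is bijective for all $d\geq e$. It suffices to show that $V_e=0$.

If not, the endomorphism $v\mapsto(vy)x^{-1}$ of $V_e$ has an eigenvector $v$, say with eigenvalue $\lambda$. Put $z=y-\lambda x$, so that $vz=0$. For every $d\geq e$ the map $z:V_d\to V_{d+1}$ kills the non-zero vector $vx^{d-e}$. As the two spaces have the same dimension, it is not onto. Thus $\dim V/Vz=\infty$, a contradiction.
\end{proof}

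\begin{theorem}\label{thmA}{\bf (Theorem A)}
Let $M\supseteq L_{\geq2}$ be a proper ideal of finite codimension in $L$. Then $M$ is of type $FP_n$ if and only if every codimension one subalgebra of $\ov L$ containing $\ov M$ is. In that case so is every subalgebra of $L$ containing $M$.
\end{theorem}

\begin{proof}
If $M$ is of type $FP_n$, then so is $M+Kz$ for $z\in L_1\setminus M$, by Lemmas \ref{homology} and \ref{wang}. Adding one element at a time, so is every subalgebra containing $M$. Since $\Ho_i(\ov M,\ov K)\simeq\Ho_i(M,K)\otimes_K\ov K$, Lemma \ref{homology} also shows that $M$ is of type $FP_n$ if and only if $\ov M$ is. Thus it only remains to prove the ``if'' part when $K=\ov K$.

We use induction on $\dim L/M$. If this is $1$, there is nothing to prove. Otherwise choose $x,y\in L_1$ linearly independent modulo $M$, and let $V=\Ho_i(M,K)$ with $i\leq n$. For every non-zero $z\in Kx+Ky$ the proper ideal $M+Kz$ inherits the hypothesis, so by induction it is of type $FP_n$. By Lemma \ref{wang}, $V/Vz$ embeds in the finite dimensional space $\Ho_i(M+Kz,K)$. Lemma \ref{pencil} gives $\dim V<\infty$, and Lemma \ref{homology} completes the proof.
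\end{proof}

\section{Fields that are not algebraically closed}

\subsection{A counterexample}
The proof above shows where to look: we need $yx^{-1}$ to have no eigenvalue in $K$.

\begin{proposition}{\bf (Proposition B)}
If $K\neq\ov K$, there are an $\N$-graded $L$ of type $FP_\infty$ and an ideal $M\supseteq[L,L]=L_{\geq2}$ of codimension two such that $M$ is not finitely generated and all codimension one subalgebras of $L$ containing $M$ are of type $FP_\infty$.
\end{proposition}

\begin{proof}
Choose $\alpha\in\ov K\setminus K$ and let $E=K(\alpha)$, a finite extension of $K$. Let $M$ be the free Lie $K$-algebra on the graded $K$-vector space $W=\oplus_{d\geq1}Et^d$. Then $\Ho_1(M,K)=W$ and $\Ho_i(M,K)=0$ for $i\geq2$. In particular $M$ is not finitely generated.

The multiplications by $t$ and by $\alpha t$ on $W$ extend to commuting derivations of $M$ of degree one. So we have an $\N$-graded semidirect product
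$$L=M\rtimes(Kx\oplus Ky),\qquad [x,y]=0,\quad [w,x]=tw,\quad [w,y]=\alpha tw\quad(w\in W).$$
It is generated by $L_1=Et\oplus Kx\oplus Ky$, hence $[L,L]=L_{\geq2}\subseteq M$.

A codimension one subalgebra containing $M$ has the form $N=M+Kz$, where $z=ax+by$ and $(a,b)\in K^2\setminus\{0\}$. The action of $z$ on $\Ho_1(M,K)=M/[M,M]=W$ is the adjoint one, that is, multiplication by $(a+b\alpha)t$. As $a+b\alpha\neq0$, this map is injective with finite dimensional cokernel $Et$. By Lemma \ref{wang} every $\Ho_i(N,K)$ is finite dimensional, so $N$ is of type $FP_\infty$. By the last assertion of Theorem \ref{thmA}, applied to $N$, so is $L$.
\end{proof}

\subsection{The derived subalgebra}
Let $A\subseteq B$ be Lie algebras, let $\delta:A\to B$ be a derivation and form the HNN extension
$$H=\langle B,t\mid[t,a]=\delta(a)\text{ for }a\in A\rangle.$$
Take a well-ordered basis $X$ of $B$ that begins with a basis $X_0$ of $A$, and put $t$ after $X$. Wasserman's normal form theorem (\cite{Wasserman}, see also \cite[Subsection~1.2]{Koch}) gives a basis of $H$. It consists of the Lyndon--Shirshov monomials in $X\cup\{t\}$ whose underlying words have no subword $uv$ with $u>v$ in $X$ and no subword $ta$ with $a\in X_0$. Any $b\in B\setminus A$ can be included in $X$, and words in $b$ and $t$ have no such subwords. Hence $b$ and $t$ freely generate a free subalgebra of $H$.

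\begin{corollary}{\bf (Corollary C)}
Let $L$ be a finitely presented $\N$-graded Lie algebra with $[L,L]=L_{\geq2}$. If $[L,L]$ is not finitely generated, then $L$ has a free subalgebra of rank two.
\end{corollary}

\begin{proof}
By Theorem \ref{thmA}, some codimension one ideal $N\supseteq\ov L_{\geq2}$ of $\ov L$ is not finitely generated. Let $N(d)$ be the subalgebra generated by the finite dimensional space $N_1+\cdots+N_d$. Present $\ov L$ on a basis of $\ov L_1$ with finitely many homogeneous relations. Choose $d\geq2$, at least as large as their degrees, such that $A=N(d-1)$ differs from $B=N(d)$. Then $A$ does not contain $N_d=\ov L_d$. Since $L_j$ spans $\ov L_j$, we can choose $t\in L_1\setminus N$ and $b\in L_d\setminus A$.

We have $[t,A]\subseteq B$, so we may form $H$ as above with $\delta(a)=[t,a]$. As $A$ and $B$ agree in degrees below $d$, the graded Lie algebra $H$ is spanned in degrees at most $d$ by $t$ and $N_1,\ldots,N_d$. So the natural map $H\to\ov L$ is bijective in these degrees. It follows that the relations of $\ov L$ hold in $H$, and that $H$, being generated in degrees at most $d$, is generated in degree one. Thus $H\to\ov L$ is an isomorphism. Therefore $b$ and $t$ satisfy no non-trivial Lie relation over $\ov K$, and so none over $K$. Both lie in $L$.
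\end{proof}

\section{Coabelian ideals of type $FP_n$ in $L_\Gamma$}

Let $L=L_\Gamma$ and order the vertices of $\Gamma$. By \cite{Froberg}, the Koszul complex of $U(L)$ is a free resolution of $K$. It has one generator $c_\sigma$ in dimension $i$ for each clique $\sigma=\{v_1<\cdots<v_i\}$, and
$$\partial c_\sigma=\sum_r(-1)^{r-1}c_{\sigma\setminus\{v_r\}}v_r.$$
Replacing each coefficient $v_r$ by $\chi(v_r)$ gives a finite dimensional complex $\mathcal C(\chi)$ with $K$-basis $\{c_\sigma\}$, whose differential we call $d_\chi$. The next lemma is the computation of \cite[Thm.~3.1]{K-M} in condensed form; compare also \cite{P-S1}.

\begin{lemma}\label{links}
The ideal $I_\chi$ is of type $FP_n$ if and only if $\mathcal C(\chi)$ is exact in dimensions at most $n$, and this holds if and only if $\lk_\chi(w)$ is $(n-1-|w|)$-acyclic for all cliques $w\subseteq\Gamma\setminus\Gamma_\chi$.
\end{lemma}

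\begin{proof}
Identify $U(L/I_\chi)$ with $K[t]$ by $v\mapsto\chi(v)t$. Applying $-\otimes_{U(I_\chi)}K$ to the resolution gives $\mathcal C(\chi)\otimes_KK[t]$ with differential $d_\chi\otimes t$. Hence
$$\Ho_i(I_\chi,K)\simeq\Ker(d_\chi|_{\mathcal C(\chi)_i})\oplus\big(\Ho_i(\mathcal C(\chi))\otimes_KtK[t]\big),$$
and Lemma \ref{homology} gives the first equivalence.

A change of order only alters the signs of the $c_\sigma$, so we may put the vertices of $\Gamma_\chi$ first. Write each clique as $\tau\cup w$ with $\tau\subseteq\Gamma_\chi$ and $w\subseteq\Gamma\setminus\Gamma_\chi$, and divide $c_{\tau\cup w}$ by $\prod_{v\in\tau}\chi(v)$. In the new basis $d_\chi$ leaves $w$ unchanged and takes the simplicial boundary of $\tau$. So
$$\Ho_i(\mathcal C(\chi))\simeq\bigoplus_w\widetilde{\Ho}_{i-1-|w|}(\lk_\chi(w),K),$$
which gives the second equivalence.
\end{proof}

\begin{theorem}{\bf (Theorem D)}
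Over any field, conditions {\rm i)}, {\rm ii)} and {\rm iii)} of the introduction are equivalent for a proper ideal $M\supseteq[L,L]$ of $L=L_\Gamma$.
\end{theorem}

\begin{proof}
By Theorem \ref{thmA}, i) implies ii), and by Lemma \ref{links}, ii) is equivalent to iii). Assume ii), and let $\chi:\ov L_1\to\ov K$ be a non-zero linear map with $\ov M\subseteq I_\chi$. By Theorem \ref{thmA} it suffices to show that $I_\chi$ is of type $FP_n$.

Choose a $K$-linear map $f:\ov K\to K$ such that $\psi=f\circ\chi|_{L_1}$ is non-zero. Then $M\subseteq I_\psi$ and $\Gamma_\psi\subseteq\Gamma_\chi$. By ii) and Lemma \ref{links}, $\mathcal C(\psi)$ is exact in dimensions at most $n$, and it remains so over $\ov K$. For all but finitely many $s\in\ov K$ we have $\Gamma_{\psi+s\chi}=\Gamma_\chi$. Since minors are polynomials in $s$, for all but finitely many $s$ the rank of $d_{\psi+s\chi}$ is also at least that of $d_\psi$ in every dimension. For $s$ with both properties, $\mathcal C(\psi+s\chi)$ is exact in dimensions at most $n$. The condition on links in Lemma \ref{links} therefore holds for $\psi+s\chi$. It depends only on the graph $\Gamma_{\psi+s\chi}=\Gamma_\chi$, so $I_\chi$ is of type $FP_n$.
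\end{proof}

\begin{thebibliography}{99}

\bibitem{Blumer} S. Blumer, \emph{Koszul Lie algebras and their subalgebras}, J. Algebra 699 (2026), 1--38.

\bibitem{Dixmier} J. Dixmier, \emph{Cohomologie des alg\`ebres de Lie nilpotentes}, Acta Sci. Math. Szeged 16 (1955), 246--250.

\bibitem{D-F} W. G. Dwyer, D. Fried, \emph{Homology of free abelian covers, I}, Bull. London Math. Soc. 19 (1987), 350--352.

\bibitem{Froberg} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. 37 (1975), 29--39.

\bibitem{Koch} D. H. Kochloukova, \emph{Lie algebras and coherence}, arXiv:2607.04539.

\bibitem{K-M} D. H. Kochloukova, C. Mart\'inez-P\'erez, \emph{Coabelian ideals in $\N$-graded Lie algebras and applications to right angled Artin Lie algebras}, arXiv:2006.02883. Our numbering and comments refer to the arXiv version.

\bibitem{M-M-W} J. Meier, H. Meinert, L. VanWyk, \emph{Higher generation subgroup sets and the $\Sigma$-invariants of graph groups}, Comment. Math. Helv. 73 (1998), 22--44.

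\bibitem{P-S1} S. Papadima, A. I. Suciu, \emph{Toric complexes and Artin kernels}, Adv. Math. 220 (2009), 441--477.

\bibitem{P-S2} S. Papadima, A. I. Suciu, \emph{Bieri--Neumann--Strebel--Renz invariants and homology jumping loci}, Proc. London Math. Soc. 100 (2010), 795--834.

\bibitem{Wasserman} A. Wasserman, \emph{A derivation HNN construction for Lie algebras}, Israel J. Math. 106 (1998), 79--92.

\bibitem{Weigel} T. Weigel, \emph{Graded Lie algebras of type FP}, Israel J. Math. 205 (2015), 185--209.

\end{thebibliography}

\end{document}
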